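\documentclass[11pt]{amsart}

\title{A short proof of Alexander duality for subdivided Lawrence polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\A}{{\mathbf A}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Santos and Sturmfels that
Alexander duality preserves subdivisions of Lawrence polytopes.
The lifting theorem on which it rests is proved along the way, by reading
the elimination axiom off the minimal non-faces.
\end{abstract}

\maketitle

\section{Introduction}

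This note gives a direct proof of a duality theorem of Santos and
Sturmfels \cite{SS}. Let $E=\{1,\dots,n\}$ and
$V=\{x_1,\dots,x_n,y_1,\dots,y_n\}$. For a sign vector $X$ on $E$ we put
\[
[X]=\{x_i: X_i=+\}\cup\{y_i: X_i=-\},
\qquad \sigma_X=V\setminus[X].
\]
Sign vectors on $E\cup f$ are written $(X,s)$, where $s$ is the sign
at $f$. An oriented matroid $\M$ on $E\cup f$ defines a simplicial complex
$\Delta(\M,f)$ on $V$, generated by the sets $\sigma_X$ for which $(X,+)$
is a cocircuit. The Alexander dual $\Delta^\vee$ of a complex $\Delta$ on
$V$ consists of the complements of its non-faces.

\begin{theorem}[Santos--Sturmfels \cite{SS}]
\label{thm:dual}
Let ${}_{-f}\M^*$ be obtained from the dual of $\M$ by reorienting $f$.
Then $\Delta(\M,f)^\vee=\Delta({}_{-f}\M^*,f)$.
\end{theorem}

A $d\times n$ matrix $\A$ of rank $d$ has a \emph{Lawrence polytope},
whose points, labeled by $V$, are the columns of
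\[
\Lambda(\A)=\begin{pmatrix}\A&\mathbf 0\\ \mathbf I&\mathbf I\end{pmatrix}.
\]
More generally, each oriented matroid $\N$ on $E$ has a \emph{Lawrence
matroid polytope} $\Lambda(\N)$ on $V$. These are called \emph{uniform}
when the matroid of $\A$, or $\N$, is uniform. We identify a subdivision
with the simplicial complex generated by its cells. The main result is:

\begin{theorem}[Santos--Sturmfels \cite{SS}]
\label{thm:main}
Alexander duality maps each of these families of complexes on $V$ to itself:
\begin{enumerate}
\item regular triangulations of uniform Lawrence polytopes,
\item regular subdivisions of Lawrence polytopes,
\item triangulations of uniform Lawrence matroid polytopes,
\item subdivisions of Lawrence matroid polytopes.
\end{enumerate}
\end{theorem}

One convention, implicit in \cite{SS}, is needed here. The trivial
subdivision $\{V\}$ is dual to the complex with no faces at all, so one
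must admit both or neither. We admit neither in Theorem~\ref{thm:main}.

Call $\M$ a \emph{lift} of $\N$ if $\M/f=\N$ and $f$ is not a loop.
The difficulty of Theorem~\ref{thm:main} lies in the following result,
which \cite{SS} quotes from a monograph.

\begin{theorem}[Santos {\cite[Theorem 4.14]{OMtri}}]
\label{thm:lift}
The subdivisions of $\Lambda(\N)$ are exactly the complexes $\Delta(\M,f)$
for the lifts $\M$ of $\N$.
\end{theorem}

Santos restricts a subdivision to the faces supported by circuits, obtains
a signature on the circuits, and shows that this signature comes from an
extension of the dual \cite[Lemma 4.13]{OMtri}. The subdivision must then
be recovered from that extension. For realizable $\N$ the statement amounts,
by the Cayley Trick \cite{HRS}, to the Bohne--Dress Theorem on zonotopal
tilings \cite{RZ}.

We prove all three theorems. The simplification is that the induction which
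proves Theorem~\ref{thm:dual} also works for a subdivision not yet known to
be lifting. It shows that every minimal non-face is half of a circuit.
We can then list the cocircuits of $\M$ and check the elimination axiom
directly, without circuit signatures, restrictions of subdivisions or
zonotopes. We use only textbook facts on oriented matroids \cite{OMbook},
among them the existence of lexicographic extensions.

Section~\ref{sec:nonfaces} contains this induction and the proof of
Theorem~\ref{thm:dual}. Section~\ref{sec:cells} recalls the definitions
and checks the familiar fact that lifts give subdivisions. The converse is
proved in Section~\ref{sec:lift}, and Theorem~\ref{thm:main} in
Section~\ref{sec:main}.

\section{Non-faces Are Detected on Unions of Pairs}
\label{sec:nonfaces}

We call the sets $\{x_i,y_i\}$ \emph{pairs}, and write $V_J$ for the union
of the pairs with $i\in J$. The zero set of a sign vector $X$ is $X^0$.
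Products and inequalities of sign vectors are taken coordinatewise, so that
\[
[C]\subseteq\sigma_X \quad\Longleftrightarrow\quad CX\le 0.
\]
\emph{Orthogonality} says that a circuit $C$ and a covector $D$ with
$CD\le0$ have $CD=0$.

\begin{proof}[Proof of Theorem \ref{thm:dual}]
The vector $(C,+)$ is a cocircuit of ${}_{-f}\M^*$ exactly when $(C,-)$ is a
circuit of $\M$. So we must show that the non-faces of $\Delta(\M,f)$ are
the sets containing $[C]$ for some circuit $(C,-)$. Each such $[C]$ is a
non-face, by orthogonality. If $V_J$ is a non-face, then every cocircuit
vanishing on $J$ vanishes at $f$. Hence $f$ is in the span of $J$, and
some circuit $(C,-)$ has $[C]\subseteq V_J$. Lemma~\ref{lem:pairs} below
takes care of all other non-faces.
\end{proof}

\begin{lemma}
\label{lem:pairs}
Let $\Delta$ be a complex on $V$ generated by sets of the form $\sigma_X$,
and let $\mathcal F$ be a family of non-faces of the form $[C]$. If every
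non-face $V_J$ contains a member of $\mathcal F$, then so does every non-face.
\end{lemma}

\begin{proof}
We use induction on the number of pairs that meet the non-face $\tau$ in
exactly one point. If there are none, the hypothesis applies. Otherwise let
$\{u,v\}$ be a pair with $u\in\tau$ and $v\notin\tau$. If $\tau\setminus u$
is a non-face, we are done by induction. If not, $\tau\setminus u$ lies in
a generator $\sigma_X$, which misses $u$ and therefore contains $v$. By
induction, $\tau\cup v$ contains some $[C]\in\mathcal F$. Since
$[C]\not\subseteq\sigma_X$, we have $u\in[C]$. Thus $v\notin[C]$, and
$[C]\subseteq\tau$.
\end{proof}

This is the classical induction behind the painting lemmas of Minty
\cite{Minty} and Bland and Las Vergnas \cite{BL}, stated with no oriented
matroid in the hypothesis. It gives back the usual Farkas alternative:

\begin{corollary}
\label{cor:farkas}
Let $P$ and $Q$ be sets of elements of an oriented matroid, and let
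$g\in P\setminus Q$. Exactly one of the following exists:
\begin{enumerate}
\item a cocircuit that is positive at $g$, non-negative on $P$ and
non-positive on $Q$;
\item a circuit $Z$ with $g\in Z^+\subseteq P$ and $Z^-\subseteq Q$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $g$ play the role of $f$, and put
$\tau=\{y_i:i\in P\setminus g\}\cup\{x_i:i\in Q\}$. Then (1) says that
$\tau$ is in the complex, and by Theorem~\ref{thm:dual}, (2) says that it
is not.
\end{proof}

\section{Lawrence Polytopes and Their Cells}
\label{sec:cells}

Fix an oriented matroid $\N$ of rank $d$ on $E$; loops and coloops are
allowed. To construct $\Lambda=\Lambda(\N)$, name the elements of $\N^*$
by $x_1,\dots,x_n$, add an opposite copy $y_i$ of each $x_i$, and dualize.
The result has rank $n+d$, and its circuits and cocircuits can be read from
the construction (see \cite[\S 9.3]{OMbook}):
\begin{itemize}
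\item The circuits are $(Z^+,Z^-)=([C],[-C])$, for the circuits $C$ of $\N$.
\item A cocircuit $D$ of $\N$ gives a cocircuit of $\Lambda$ for each choice
of one point from every pair with $D_i\neq0$. The chosen points are positive
if they lie in $[D]$ and negative otherwise. Up to sign, the other
cocircuits are the pairs $\{x_i,y_i\}$ with both points positive, for $i$
not a coloop of $\N$.
\end{itemize}

A \emph{face} of $\sigma\subseteq V$ is a set $\sigma\cap Y^0$, where $Y$ is
a covector of $\Lambda$ that is non-negative on $\sigma$. It is a
\emph{facet} if its rank is $\rank\sigma-1$, and it is \emph{interior} if it
lies in no facet of $V$. In a one-element extension $\Lambda\cup p$, we
write $p\in\conv\sigma$ if some circuit has $Z^+=\{p\}$ and
$Z^-\subseteq\sigma$. By Corollary~\ref{cor:farkas}, this means that every
cocircuit non-negative on $\sigma$ is non-negative at $p$.

Following \cite[\S 9.6]{OMbook} and \cite{OMtri}, a \emph{subdivision} of
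$\Lambda$ is a non-empty family of subsets of $V$, its \emph{cells},
such that for all cells $\sigma$ and $\tau$:
\begin{itemize}
\item[(a)] $\sigma$ spans $\Lambda$;
\item[(b)] in every extension $\Lambda\cup p$, if $p\in\conv\sigma$ and
$p\in\conv\tau$, then $p\in\conv(\sigma\cap\tau)$;
\item[(c)] $\sigma\cap\tau$ is a face of both $\sigma$ and $\tau$;
\item[(d)] every interior facet of $\sigma$ lies in exactly two cells.
\end{itemize}
It is a \emph{triangulation} if all its cells are bases.

For example, $\Lambda(1\ 1\ 1)$ is a triangular prism. It is triangulated by
the cells $\sigma_X$ with $X=(0,-,-)$, $(+,0,-)$ and $(+,+,0)$. The minimal
non-faces are $\{x_1,y_2\}$, $\{x_1,y_3\}$ and $\{x_2,y_3\}$, and each is
half of a circuit.

\begin{lemma}
\label{lem:facets}
The spanning sets of $\Lambda$ are the sets $\sigma_X$ such that $X^0$ spans
$\N$. The interior facets of such a set are the sets $\sigma_{X\circ D}$,
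where $D$ is a cocircuit of $\N$ such that $\rank(X^0\cap D^0)=d-1$ and $XD$
has a negative entry.
\end{lemma}

\begin{proof}
Each pair contains a positive cocircuit, so spanning sets and interior faces
meet every pair and have the form $\sigma_X$. The list of circuits gives
$\rank\sigma_X=n+\rank X^0$. This proves the first claim.

A facet of a spanning set $\sigma_X$ is cut out by a unique cocircuit $Y$
that is non-negative on $\sigma_X$, and it is interior exactly when
$Y^-\ne\emptyset$. In that case $Y$ comes from a cocircuit $D$ of $\N$. From
a pair with $D_i\ne0$, it must choose the point in $[D]$ if $X_i=0$, to be
non-negative on $\sigma_X$, and the point in $[X]$ if $X_i\neq0$, for the
facet to meet that pair. For any $D$, this choice cuts out the face
$\sigma_{X\circ D}$, of rank $n+\rank(X^0\cap D^0)$, and has
$Y^-=[X]\cap[-D]$.
\end{proof}

The next statement is the standard construction of lifting subdivisions.
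We include a proof for completeness.

\begin{proposition}
\label{prop:easy}
If $\M$ is a lift of $\N$, then the sets $\sigma_X$, for the cocircuits
$(X,+)$ of $\M$, form a subdivision of $\Lambda$.
\end{proposition}

\begin{proof}
Such cocircuits exist because $f$ is not a loop. Each $X^0$ is a hyperplane
of $\M$ missing $f$, so it spans $\N$. This gives (a).

Let $\sigma=\sigma_X$ and $\tau=\sigma_{X'}$ be two cells, and suppose a
circuit $C$ of $\N$ has $[C]\subseteq\sigma$ and $[-C]\subseteq\tau$. Extend
it to a circuit $(C,s)$ of $\M$. Orthogonality with $(X,+)$ and $(X',+)$
gives first $s=0$ and then $CX=CX'=0$, so $[C]\subseteq\tau$. By
Corollary~\ref{cor:farkas}, for each $g\in\sigma\setminus\tau$ there is
therefore a cocircuit $Y^g$ of $\Lambda$ that is positive at $g$,
non-negative on $\sigma$ and non-positive on $\tau$. Composing the $Y^g$
gives (c). If $p\in\conv\sigma$ and $p\in\conv\tau$, then the extension of
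each $Y^g$ vanishes at $p$. By orthogonality, a circuit with $Z^+=\{p\}$ and
$Z^-\subseteq\sigma$ avoids every such $g$. This gives (b).

Let $\sigma_{X\circ D}$ be an interior facet as in Lemma~\ref{lem:facets}.
The zero set of the covector $(X\circ D,+)$ has corank two in $\M$, so
exactly two cocircuits conform to it. One that vanished at $f$ would be
$\pm(D,0)$. This is impossible, because $(X\circ D)D$ has a negative entry
and is positive on $X^0\setminus D^0\neq\emptyset$. So both are positive at
$f$, and they give the two cells required by (d).
\end{proof}

\section{The Cells of a Subdivision Are Cocircuits}
\label{sec:lift}

Now let $\Delta$ be the complex of an arbitrary subdivision of $\Lambda$.
We call $X$ a \emph{tile} if $\sigma_X$ is a cell. The first two lemmas
translate (a)--(d) into statements about tiles. The use of a lexicographic
extension for this purpose follows the treatment of triangulations in
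\cite[Chapter 2]{OMtri}.

\begin{lemma}
\label{lem:lex}
Let $C$ be a circuit of $\N$ with $[C]\in\Delta$. If a tile $X$ is non-zero
on at most one element of the support of $C$, then $[C]\subseteq\sigma_X$.
\end{lemma}

\begin{proof}
Suppose not. Write $[C]=\{a_1,\dots,a_k\}$, where $a_k$ is the only point of
$[C]\cup[-C]$ outside $\sigma=\sigma_X$, and let $\tau$ be a cell containing
$[C]$. The lexicographic extension $\Lambda\cup p$ by $a_1,\dots,a_k$ has the
same rank as $\Lambda$, and extends each cocircuit $Y$ of $\Lambda$ by
letting $Y_p$ be the first non-zero sign among $Y_{a_1},\dots,Y_{a_k}$, or
zero if there is none \cite[\S 7.2]{OMbook}. All its cocircuits with
$Y_p\ne0$ arise in this way.

Clearly $p\in\conv\tau$. A cocircuit non-negative on $\sigma$ and negative at
$p$ would vanish on $a_1,\dots,a_{k-1}$, be negative at $a_k$ and be
non-negative on $[-C]$, against orthogonality. So $p\in\conv\sigma$, and
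$p\in\conv(\sigma\cap\tau)$ by (b). But $\sigma\cap\tau$ is a face of $\tau$
missing $a_k$. Hence some cocircuit of $\Lambda$ vanishes on
$\sigma\cap\tau$ and is negative at $a_k$, and so at $p$. This is a
contradiction.
\end{proof}

\begin{lemma}
\label{lem:tiles}
The tiles have the following properties.
\begin{enumerate}
\item For each basis of $\N$, exactly one tile vanishes on it.
\item If $X$ is a tile and $C$ is a circuit of $\N$ with
$[C]\subseteq\sigma_X$ and $[-C]\in\Delta$, then $CX=0$.
\end{enumerate}
\end{lemma}

For zonotopal tilings, (1) goes back to Shephard \cite{Shephard}. For
triangulations and regular matroids, (1) and (2) describe the triangulating
atlases of Ding \cite{Ding}, which are related to lifts in \cite{BSY}.

\begin{proof}
(1) Let the tiles $X$ and $X'$ vanish on a basis $B$, and let $e\notin B$.
For either sign of the circuit $C$ in $B\cup e$, Lemma~\ref{lem:lex} says
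that $C_eX_e\le0$ if and only if $C_eX'_e\le0$. Hence $X=X'$.

Some tile vanishes on some basis, and bases are connected by exchanges. So,
if existence fails, there is a basis $I\cup e$ such that some tile vanishes
on $I$ but none vanishes on $I\cup e$. Let $D$ be the cocircuit of $\N$
vanishing on $I$, signed so that some tile $X$ vanishing on $I$ has
$X_eD_e<0$. Among these tiles, choose $X$ so that $XD$ has the fewest
negative entries. By Lemma~\ref{lem:facets} and (d), another tile $X'$ has
$[X']\subseteq[X\circ D]$. It vanishes on $I$, hence not at $e$, so
$X'_eD_e<0$. Wherever $X'D$ is negative, so is $XD$. By minimality, the two
are negative at the same places.

Choose $i\in X^0\setminus D^0$ and $j\in (X')^0\setminus D^0$. Then
$X'_iD_i\ge0$ and $X_jD_j\ge0$. Uniqueness for the basis $I\cup j$ gives
$X_j\neq0$, so $X_j=D_j$ and $j\ne i$. Let $C$ be the circuit in
$I\cup\{i,j\}$ with $C_j=D_j$. Orthogonality gives $C_i=-D_i$, and so
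$[C]\subseteq\sigma_{X'}$. Since $X$ vanishes on $I\cup i$ and $C_jX_j>0$,
this contradicts Lemma~\ref{lem:lex}.

(2) By (1), some tile $X'$ is non-zero on at most one element of the support
of $C$. By Lemma~\ref{lem:lex}, $\sigma_{X'}$ contains both $[C]$ and $[-C]$.
Its face $\sigma_X\cap\sigma_{X'}$ contains $[C]$, and hence also $[-C]$, by
orthogonality. Thus $CX=0$.
\end{proof}

We now apply Lemma~\ref{lem:pairs} a second time. In terms of Alexander
duality, the conclusion is that $\Delta^\vee$ is again generated by sets of
the form $\sigma_C$.

\begin{corollary}
\label{cor:nonfaces}
Every minimal non-face of $\Delta$ is $[C]$ for a circuit $C$ of $\N$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:pairs}, it suffices to find a non-face of this form inside
each non-face $V_J$. Take a tile $X$ vanishing on a basis $I$ of $J$. As
$V_J\not\subseteq\sigma_X$, some $e\in J$ has $X_e\neq0$. The circuit $C$ in
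$I\cup e$ with $C_e=X_e$ has $[-C]\subseteq\sigma_X$ and $CX\ne0$. By
Lemma~\ref{lem:tiles}(2), $[C]$ is a non-face.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
One direction is Proposition~\ref{prop:easy}. For the other, we claim that
the sign vectors
\[
\pm(X,+)\quad\text{for the tiles $X$},\qquad
(D,0)\quad\text{for the cocircuits $D$ of $\N$}
\]
are the cocircuits of an oriented matroid $\M$. Then $\M$ is a lift of $\N$
and $\Delta=\Delta(\M,f)$, by construction.

The list is symmetric and does not contain $0$. The zero set of a tile
contains a basis, so it lies neither in a set $D^0$ nor, by
Lemma~\ref{lem:tiles}(1), in the zero set of another tile. Hence members with
nested supports agree up to sign. It remains to check weak elimination
\cite[Definition 3.2.1]{OMbook}: given two members that are not negatives of
each other and have opposite signs at $e$, some member vanishes at $e$ and
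takes each of its non-zero signs from one of the two. If both vanish at $f$,
this is elimination in $\N$. Up to symmetry, two cases remain.

\smallskip
\emph{Case 1: the members are $(X,+)$ and $(W,s)$, with $s\in\{0,+\}$.}
It suffices to show that
\[
\tau=(\sigma_X\cap\sigma_W)\cup\{x_e,y_e\}
\]
lies in a cell $\sigma_{X'}$, for then $(X',+)$ is the required member.
Otherwise, by Corollary~\ref{cor:nonfaces}, $\tau$ contains a non-face $[C]$
with $C$ a circuit of $\N$. Since $[C]\not\subseteq\sigma_X$, we have
$C_e=X_e=-W_e$, and therefore $[C]\subseteq\sigma_W$. If $s=+$, this is
impossible because $\sigma_W$ is a cell. If $s=0$, it contradicts
orthogonality in $\N$.

\smallskip
\emph{Case 2: the members are $(X,+)$ and $(-X',-)$, with $X\neq X'$.}
Negating both if necessary, we may assume that $X_g>X'_g$ for some $g$. Apply
Corollary~\ref{cor:farkas} in $\N$ to
\[
P=\{i:X_i\ge0\ge X'_i\},\qquad Q=\{i:X_i\le0\le X'_i\}.
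\]
A circuit $C$ as in the second alternative would have
$[C]\subseteq\sigma_{X'}$ and $[-C]\subseteq\sigma_X$, and
Lemma~\ref{lem:tiles}(2) would give $X_g=X'_g=0$. So there is a cocircuit $D$
as in the first, and it satisfies $[D]\subseteq[X]\cup[-X']$. If $(D,0)$
vanishes at $e$, we are done. If not, it is opposite at $e$ to one of the two
members, and we eliminate $e$ against that member by Case~1 or its negative.
\end{proof}

\section{Duality of the Four Families}
\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The subdivision given by a lift $\M$ is trivial exactly when $f$ is a coloop.
So, by Theorem~\ref{thm:lift}, family (4) consists of the complexes
$\Delta(\M,f)$ in which $f$ is neither a loop nor a coloop. We claim that
families (3), (2) and (1) are obtained by requiring in addition that $\M$ be
uniform, realizable, or both. All these conditions are preserved by
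$\M\mapsto{}_{-f}\M^*$, so Theorem~\ref{thm:dual} then finishes the proof.

A lift $\M$ has rank $d+1$, and it is uniform exactly when all its
hyperplanes have $d$ elements. For the hyperplanes containing $f$, this says
that $\N$ is uniform. For the others, which are the zero sets of the tiles,
it says that every cell has $n+d$ points and so is a basis.

The regular subdivision of $\Lambda(\A)$ with heights $\omega$ has $\tau$
inside a cell exactly when, for some $\ell$ in the row space of
$\Lambda(\A)$, the function $h=\omega-\ell$ is non-negative on $V$ and zero
on $\tau$. Put $w_i=\omega(x_i)-\omega(y_i)$ and $u_i=h(x_i)-h(y_i)$. A
function $h$ has the form $\omega-\ell$ exactly when $u-w$ is in the row
space of $\A$. For a given $u$, we can choose $h$ non-negative and zero on
$\tau$ exactly when $\tau\subseteq\sigma_{\sign u}$. The vectors
$(\sign u,+)$ that occur are the covectors positive at $f$ of the oriented
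matroid $\M$ of
\[
\begin{pmatrix}\A&0\\ w&1\end{pmatrix},
\]
and each has a conforming cocircuit positive at $f$. So the subdivision is
$\Delta(\M,f)$. Conversely, every realizable $\M$ in which $f$ is not a loop
has a matrix of this form. This proves the claim.
\end{proof}

\begin{remark}
After their statement of Theorem~\ref{thm:main}, Santos and Sturmfels add
that duality exchanges regular triangulations of arbitrary Lawrence polytopes
with regular subdivisions of uniform ones. This holds in one direction only.
If $\N$ is uniform, then by Corollary~\ref{cor:nonfaces} the dual cells have
$2n-d-1=\rank\Lambda(\M^*/f)$ points, so they form a triangulation.

For the other direction, take
$\A=\left(\begin{smallmatrix}1&1&1&0\\0&0&0&1\end{smallmatrix}\right)$ and
cone the triangulated prism of Section~\ref{sec:cells} to $x_4$ and $y_4$.
The dual of this regular triangulation has three cells with six points each,
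and its minimal non-faces have two points. If it subdivided a uniform
$\Lambda(\N')$, then $\N'$ would have rank one by
Corollary~\ref{cor:nonfaces}. By Lemma~\ref{lem:tiles}(1), three zero sets of
size two would partition the four elements of $\N'$, which is impossible.
\end{remark}

\end{document}
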